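# Forward Trading and the Competitive Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allaz and Vila (1993) proved that, with linear demand, Cournot firms that can sell forward in many rounds compete the price down to marginal cost. I determine when this limit holds for general demand. Firms can sell in every round, and demand is analytic with a negative slope at marginal cost. The lowest equilibrium price converges to marginal cost if and only if there are at least three firms or demand is concave just above marginal cost. When it converges, it does so exponentially, except in a duopoly with locally linear demand. In a duopoly with strictly convex demand, all equilibrium prices stay bounded away from cost.

*JEL:* C73, D43, G13, L13

*Keywords:* forward markets, Cournot oligopoly, competitive limit, demand curvature

## 1 Introduction

Producers of electricity, fuels, and other commodities sell much of their output ahead of delivery. A firm that has already sold part of its output loses less from a fall in the price, so it sells more aggressively afterwards. Allaz and Vila (1993) showed how far this force can go. In a duopoly with linear demand and constant marginal cost, the price converges to marginal cost as the number of trading rounds grows. Their result is a standard argument for using forward markets to limit market power.

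Whether the limit holds for general demand has remained an open question. Linearity might look harmless, because a smooth demand curve is almost linear near the competitive price. But each additional round brings one more derivative of demand into the equilibrium conditions. Profits need not remain concave, firms may stop trading, and there may be several equilibria.

In this paper, I answer the question for every demand function that is analytic, with a negative slope, at marginal cost. Elsewhere, inverse demand only has to be continuous and nonincreasing. Firms may sell in each round but may not buy contracts back. With linear demand this restriction does not bind, and the model gives the Allaz–Vila outcome.

The main result is a classification. With three or more firms, there are always equilibria whose prices converge to marginal cost exponentially fast. With two firms, the answer depends on the shape of demand just above marginal cost. After $T$ rounds, the lowest equilibrium markup is exponentially small if demand is strictly concave there, of order $1/T$ if it is linear, and bounded away from zero if it is strictly convex. The lower bounds cover all pure equilibria, including asymmetric and history-dependent ones. The original theorem therefore lies on a boundary: an arbitrarily small convex perturbation of demand overturns it, and a third firm restores it.

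The effect can be large. With exponential demand, a duopoly keeps 47 percent of its Cournot markup however many rounds are added. With the same demand and three firms, the equilibrium outcome is unique and the markup is below $1/(2^T-1)$.

I also study when *all* equilibria converge. They do if there are sufficiently many firms and inverse demand is Lipschitz. With three firms and constant-elasticity demand, they do if the elasticity is at least one, and they do not otherwise.

**Literature:** The closest work is Breitmoser (2012), who identified the limit under nonlinear demand or costs as an open problem. For a duopoly facing one family of convex demand functions, he found a limit strictly between the Cournot and Bertrand outcomes. So it was known that the competitive limit can fail. To my knowledge, there is no earlier criterion for general demand, and no earlier result that the answer differs between two firms and three.

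Other papers change the game. Ferreira (2003) allowed infinitely many selling dates and obtained every outcome between Cournot and perfect competition. He treated the case in which firms may also buy as a separate model. Mahenc and Salanié (2004) studied price competition, and Liski and Montero (2006) studied repeated spot markets. In both, forward trading can soften competition.

Two techniques that I use come from Hinnosaar's (2018) analysis of contests in which each player moves once. One is to describe continuation play by an inverse function, which makes backward induction a linear recursion. The other is to track the interlacing roots of its terms. The functions $g_k$ below are his substitutability terms, up to a change of variable and a factor $(n-1)^{k-1}$. His comparative statics rest on these terms being nonnegative at equilibrium, whereas here their changes of sign decide the answer. My existence proof adapts the monotone fixed-point argument for symmetric Cournot games of Roberts and Sonnenschein (1976) and Amir and Lambson (2000).

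## 2 Model

There are $n\ge2$ firms with a common constant marginal cost $c$. Inverse demand $P:[0,\infty)\to\mathbb R$ is continuous and nonincreasing. An unbounded inverse demand is accommodated by an arbitrarily high price cap.

**Assumption 1.** There is $\bar X>0$ such that $P(\bar X)=c$, the function $P$ is real analytic near $\bar X$, and $P'(\bar X)<0$.

Let $D=P^{-1}$ be demand near $c$. By analyticity, $D$ is strictly concave, linear, or strictly convex on some interval $[c,c+\delta]$. I say that it has this property *just above cost*.

There are $T\ge1$ rounds, the last of which is the spot market. In each round, firms simultaneously choose nonnegative sales, which then become public. All output is delivered at the end. Buyers are competitive and foresee future play. The price in each round therefore equals $P(X)$, where $X$ is the total quantity implied by the history through that round and by the strategy profile.

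An *equilibrium* is a pure strategy profile in which, after every history, each firm maximizes its remaining profit given the other strategies and this pricing rule. The horizon is finite, so it suffices to check one-round deviations. After such a deviation, the firm earns the final markup $p=P(X)-c$ on its current and later sales.

The *gap* $y$ is $\bar X$ minus cumulative sales. A final gap $v$ gives the markup $h(v)=P(\bar X-v)-c$. An equilibrium is *symmetric Markov* if all firms use the same rule and it depends only on the gap and the number of rounds left. Let $\underline p_T$ be the infimum of the markup over all equilibria of the $T$-round game.

## 3 Example

Take two firms and $D(c+p)=e^{-p}$, so that $\bar X=1$. In the spot market, each firm's first-order condition sets its sale to $g_1(p)=pe^{-p}$. A gap $y$ therefore leads to the markup that solves
$$y=Y_1(p):=1-e^{-p}+2pe^{-p}.$$
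Solving this equation for $p$ and substituting into the previous round is awkward. It is easier to treat the markup as the choice variable.

Suppose that two rounds are left and the rival's current sale reduces the gap to $z$. A firm induces markup $p$ by selling $z-Y_1(p)$, and it earns $p[z-Y_1(p)+g_1(p)]$. Its first-order condition says that the current sale is $g_2(p)=pg_1'(p)$. Repeating the argument gives
$$g_2=p(1-p)e^{-p},\qquad g_3=p(1-3p+p^2)e^{-p},\qquad g_4=p(1-7p+6p^2-p^3)e^{-p}.$$
Equating total sales to demand gives markups of $0.5$, $0.2929$, and $0.2373$ for $T=1,2,3$.

At the last of these markups, $g_4$ is negative, so neither firm wants to use a fourth round. Proposition 1 confirms that the markup is $0.2373$ for every $T\ge3$. By contrast, the linear demand $1-p$ has the same level and slope at cost and gives the markup $1/(1+2T)$.

## 4 Characterization

The final gap that corresponds to markup $p$ is $Y_0(p)=D(c)-D(c+p)$. Near zero,
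$$Y_0(p)=\sum_{i\ge1}\alpha_ip^i,\qquad \alpha_1>0.$$
Fix $\rho\in(0,P(0)-c]$ such that $Y_0$ is analytic with a positive derivative on $[0,\rho)$. Define
$$g_1=pY_0',\qquad g_{k+1}=(n-1)\,p\,g_k',\qquad Y_k=Y_0+n\sum_{j=1}^kg_j,\qquad Z_k=Y_k+g_{k+1}.\tag{1}$$
If all sales are interior, $g_k(p)$ is a firm's sale with $k$ rounds left, and $Y_k(p)$ is the gap that leads to markup $p$. The reason is the following identity, which is immediate from (1):
$$\frac{d}{dp}\Big\{p\Big[z-Y_k(p)+\sum_{j=1}^kg_j(p)\Big]\Big\}=z-Z_k(p).\tag{2}$$

Let $a_k$ be the smallest root of $g_k$ in $(0,\rho)$, and let $a_k=\rho$ if there is none. Then $g_k>0$ on $(0,a_k)$, and Rolle's theorem gives $\rho=a_1\ge a_2\ge\cdots$. To allow for rounds without trade, let $\hat g_k$ equal $g_k$ below $a_k$ and zero elsewhere. Let $\hat Y_k=Y_0+n\sum_{j\le k}\hat g_j$.

**Theorem 1 (Characterization Theorem).** *A symmetric Markov equilibrium exists for every $T$. Moreover, fix $b\in(0,\bar X]$ and suppose that numbers $\rho>\pi_0\ge\pi_1\ge\cdots>0$ satisfy the following conditions for all $k\ge1$.*

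- *(C1) With one round left and a gap in $(0,b]$, every equilibrium markup is at most $\pi_0$.*
- *(C2) $\hat Y_k$ is strictly increasing on $[0,\pi_k]$, equals $b$ at $\pi_k$, and exceeds $b$ on $(\pi_k,\pi_{k-1}]$.*
- *(C3) $g_{k+1}(p)\le0$ whenever $a_{k+1}\le p<a_k$ and $p\le\pi_k$.*

*Then every subgame with $k$ rounds left and gap $y\in(0,b]$ has a unique equilibrium outcome. Its markup is the solution $p\le\pi_k$ of $\hat Y_k(p)=y$, and each firm sells $\hat g_j(p)$ when $j$ rounds are left.*

All proofs are in the appendix. The gap never increases, so play at small gaps depends only on demand near cost. This is what makes a local analysis possible.

## 5 Curvature and Competition

The main result needs only Assumption 1.

**Theorem 2 (Limit Theorem).**

1. *Suppose that $n\ge3$, or that $n=2$ and demand is strictly concave just above cost. Then there are $C>0$ and $\zeta\in(0,1)$ such that, for every $T$, some symmetric Markov equilibrium has markup at most $C\zeta^T$.*
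2. *If $n=2$ and demand is linear just above cost, then $C_1/T\le\underline p_T\le C_2/T$ for some $C_1,C_2>0$.*
3. *If $n=2$ and demand is strictly convex just above cost, then $\inf_T\underline p_T>0$.*

*In particular, $\underline p_T\to0$ if and only if $n\ge3$ or demand is concave just above cost.*

To see why the number of firms matters, expand (1):
$$g_k(p)=(n-1)^{k-1}\left[\alpha_1p+2^k\alpha_2p^2+3^k\alpha_3p^3+\cdots\right].\tag{3}$$
The quadratic term is negligible only when $p$ is small relative to $2^{-k}$. The linear model predicts a markup of order $(n-1)^{-k}$ for $n\ge3$ and of order $1/k$ for $n=2$. The linear approximation is therefore consistent with four or more firms, borderline with three, and inconsistent with two. In a duopoly, a concave term speeds up trade, while a convex term stops it.

The proof has to turn this local calculation into a statement about the whole game. For part 3, I show that play at small gaps is unique and yields profits that do not vanish. Any path to a nearly competitive price would give some firm the chance to secure such a profit.

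For part 1, I construct interior equilibria at small gaps and extend them to larger gaps round by round. This works in all but three cases. In those cases, I find a gap with a low markup at which both trade and no trade are equilibria. Selecting no trade at that gap gives firms a target to which they are willing to sell down in earlier rounds.

The same construction shows that part 1 cannot be strengthened to cover all equilibria. Let $\kappa=D(c)D''(c)/D'(c)^2$ be the curvature of demand at cost.

**Corollary 1 (Persistent Markups).** *Suppose that $n=3$ and $\kappa>2$, or that $n=2$ and $D''(c)<0<D'''(c)$. Then there are infinitely many positive markups, each of which arises in a symmetric Markov equilibrium for all sufficiently large $T$.*

## 6 Unique Outcomes

For common specifications, equilibrium selection is not an issue. Consider
$$D(c+p)=\bar X(1+\varepsilon p)^{-1/\varepsilon},\qquad\varepsilon\ge0,$$
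with a price cap above the Cournot price. Up to the unit of price, this is exponential demand when $\varepsilon=0$ and demand with constant elasticity $1/\varepsilon$ otherwise. Its curvature is $\kappa=1+\varepsilon$.

**Proposition 1 (Constant Curvature).** *The equilibrium outcome is unique for every $T$ in the following cases.*

1. *If $n\ge3$ and $\varepsilon\le1$, the markup is below $1/(2^T-1)$.*
2. *If $n=2$ and $\varepsilon=0$, the markup is $1/2$ for $T=1$ and $1-1/\sqrt2$ for $T=2$. For every $T\ge3$, it is the smallest positive root $\pi^*\approx0.2373$ of $2p(3-4p+p^2)=1$.*

By Corollary 1, the bound $\varepsilon\le1$ is sharp for three firms. With enough firms, no functional form is needed.

**Proposition 2 (Many Firms).** *Suppose that $P$ is Lipschitz on $[0,\bar X]$. There is $n_0$ such that, for each $n\ge n_0$, the equilibrium outcome is unique for every $T$ and*
$$\lim_{T\to\infty}(n-1)^T\,\underline p_T=\frac{n-2}{n}\,\frac{D(c)}{|D'(c)|}.$$

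## 7 Discussion

Forward trading can replace a large number of competitors, but two firms are enough only when demand is concave just above cost. This matters for policy. Under linear demand, a merger from three firms to two has almost no price effect if there are many trading rounds. Under exponential demand, the same merger replaces a vanishing markup with a permanent one.

The analysis has three limits. First, I consider pure strategies and identical, constant marginal costs. Second, firms cannot buy contracts back. Purchases would let the gap increase, and my arguments do not cover that game. Third, I use analyticity at the competitive price to control all derivatives of demand at once. I make no claim for demand that is only smooth there.

# Appendix

## A Proofs

Write $\nu=n-1$. Set $h(v)=h(\bar X)$ for $v>\bar X$, so that the game is defined from any initial gap. This does not affect gaps at or below $\bar X$. The function $h$ is continuous and nondecreasing, and it has the sign of $v$.

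By (1), if $g_1,\dots,g_{k+2}$ are positive on $(0,q)$, then $Y_k$, $Z_k$, and $Y_{k+1}$ are strictly increasing on $[0,q]$. I use this fact repeatedly.

### A.1 Proof of the Characterization Theorem (Theorem 1)

**Lemma 1.** *In any equilibrium, nobody sells at a gap $y\le0$, and a positive gap remains positive.*

*Proof.* Use induction on the number of rounds left, and let $y'$ be the gap after the current round. By the induction hypothesis, a firm that sells nothing now earns at least zero. If $y'<0$, any current seller makes a loss. Hence nobody sells when $y\le0$, and $y'\ge0$ when $y>0$. If $y>0=y'$, some seller earns zero and would earn a positive profit by halving its sale. ∎

Call $e:[0,\infty)\to[0,\infty)$ *$k$-admissible* if it is upper semicontinuous and maps the initial gap to the final gap in some symmetric Markov equilibrium with $k$ rounds. The identity is $0$-admissible. Define
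$$U(z,y,v)=h(v)\Big[z-y+\frac{y-v}{n}\Big],\qquad W(z,y)=U(z,y,e(y)).$$
If rivals' sales reduce the gap to $z$, a firm that reduces it further to $y$ earns $W(z,y)$. Leaving a negative gap is never profitable.

Call $y'\in[0,y]$ a *successor* of $y$ if it maximizes $W(z,\cdot)$ on $[0,z]$ for $z=(y+\nu y')/n$. Equivalently, it is an equilibrium for each firm to sell $(y-y')/n$ when play continues according to $e$.

**Lemma 2.** *Let $e$ be $k$-admissible with $k\ge1$. If $0\le y\le z$ and $0\le v\le e(y)$, then $U(z,y,v)\le W(z,y)$.*

*Proof.* Write $e=e(y)$, and let $x$ be each firm's last-round sale on the path from $y$. A firm could have left the final gap $v$, so $xh(e)\ge(x+e-v)h(v)$. Also $(y-e-x)h(e)\ge(y-e-x)h(v)$, because $y\ge e+x$. Adding gives $(y-e)h(e)\ge(y-v)h(v)$. Divide by $n$ and add $(z-y)h(e)\ge(z-y)h(v)$. ∎

**Lemma 3.** *Let $e$ be $k$-admissible. Successors can be chosen so that the resulting final gap $\bar e(y)$ is nondecreasing and $(k+1)$-admissible. Moreover, any choice of successors on an interval $[0,b)$ that gives an upper semicontinuous final gap there extends to a $(k+1)$-admissible function.*

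*Proof.* The function $W$ is upper semicontinuous on $\{0\le y\le z\}$. For $k=0$ it is continuous. For $k\ge1$, every limit point of $e(y_j)$ as $y_j\to y$ is at most $e(y)$, so Lemma 2 applies. Hence $W(z,\cdot)$ has a largest maximizer $B(z)$ on $[0,z]$.

Every maximizer $y'$ satisfies
$$e(y'')<e(y')\quad\text{for all }y''\in[0,y').\tag{4}$$
This is clear for $k=0$. For $k\ge1$, Lemma 1 gives $h(e(y'))>0$ when $y'>0$. If (4) failed, Lemma 2 would give $W(z,y'')\ge U(z,y'',e(y'))>W(z,y')$, a contradiction.

Next,
$$W(\tilde z,y')-W(\tilde z,y'')=W(z,y')-W(z,y'')+(\tilde z-z)\big[h(e(y'))-h(e(y''))\big].\tag{5}$$
By (4) and (5), if $\tilde z>z$, then $B(z)$ is at least as good at $\tilde z$ as any smaller choice. So $B$ is nondecreasing, and by (4) so is $e\circ B$.

By Tarski's (1955) theorem, a nondecreasing self-map $\phi$ of a compact interval has a largest fixed point, which is the largest $z$ with $z\le\phi(z)$. Apply this to $\phi(z)=(y+\nu B(z))/n$ on $[0,y]$. The largest fixed point $z(y)$ is nondecreasing in $y$, and $B(z(y))$ is a successor of $y$. Thus $\bar e(y)=e(B(z(y)))$ is nondecreasing. For any successor $y'$ of $y$, the associated $z$ satisfies $z\le\phi(z)$. Hence $y'\le B(z(y))$, and (4) gives $e(y')\le\bar e(y)$.

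Let $y_j\downarrow y$. Then $z(y_j)\downarrow z$ and $B(z(y_j))\downarrow y'$ for some $z$ and $y'$. Upper semicontinuity of $W$ and its continuity in the first argument imply that $y'$ maximizes $W(z,\cdot)$ on $[0,z]$. So $y'$ is a successor of $y$, and $\limsup\bar e(y_j)\le e(y')\le\bar e(y)$. As $\bar e$ is nondecreasing, it is upper semicontinuous.

For the last claim, use the given successors below $b$ and those defining $\bar e$ from $b$ onward. The result is at most $\bar e$ and equals it at $b$, so it is upper semicontinuous at $b$ too. ∎

*Proof of Theorem 1.* Existence follows from Lemma 3 by induction.

For uniqueness, begin with one round left. By Lemma 1 and (C1), the markup $p$ lies in $(0,\pi_0]$. By (2), the derivative of firm $i$'s profit with respect to the induced markup is $x_i-g_1(p)$, where $x_i$ is its sale. The firm can always lower the markup, so $x_i\ge g_1(p)>0$. It can then also raise the markup, so $x_i=g_1(p)$. Hence $y=\hat Y_1(p)$, and (C2) gives $p\le\pi_1$.

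Suppose that the claim holds for $k$ rounds. Take any equilibrium with $k+1$ rounds and gap $y\in(0,b]$. The next gap is $\hat Y_k(p)$ for some $p\in(0,\pi_k]$. Firm $i$ faces $z_i=\hat Y_k(p)+x_i\le b$. It can induce any $u\in(0,\pi_k]$ with $\hat Y_k(u)\le z_i$, and it then earns
$$u\Big[z_i-\hat Y_k(u)+\sum_{j\le k}\hat g_j(u)\Big].$$
Let $j\le k$ be the largest index with $p<a_j$. By (2), the right derivative of this profit at $p$ is $x_i-g_{j+1}(p)$.

If $p<a_{k+1}$, then $j=k$ and the derivative is two-sided, so $x_i=g_{k+1}(p)$ as above. If $p\ge a_{k+1}$, then $a_{j+1}\le p<a_j$, and (C3) gives $g_{j+1}(p)\le0$. A firm with $x_i>0$ would gain by selling less, so $x_i=0$. In both cases $x_i=\hat g_{k+1}(p)$. Thus $y=\hat Y_{k+1}(p)$, and (C2) gives $p\le\pi_{k+1}$. ∎

### A.2 Constructing Equilibria

Say that $(k,q)$ is *supported* by a $k$-admissible $e$ if $Y_k$ is strictly increasing on $[0,q]$ and $e(Y_k(p))=Y_0(p)$ for all $p\in[0,q)$. If $(T,q)$ is supported and $Y_T(q)>\bar X$, the $T$-round game has a symmetric Markov equilibrium whose markup $p<q$ solves $Y_T(p)=\bar X$.

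**Lemma 4.** *Let $(k,q)$ be supported by $e$, and let $Z_k$ be strictly increasing on $[0,q]$. Let $0<q'\le q$ satisfy $Z_k(q')\le Y_k(q)$. Suppose that, on $[0,q']$, we have $g_{k+1}\ge0$ and $Y_{k+1}$ is strictly increasing. Then $Y_k(p)$ is a successor of $Y_{k+1}(p)$ for every $p<q'$, and $(k+1,q')$ is supported.*

*Proof.* With the proposed sales, each firm faces $z=Z_k(p)<Y_k(q)$. Every gap in $[0,z]$ equals $Y_k(u)$ for some $u<q$. By (2), the derivative of $W(z,Y_k(u))$ in $u$ is $Z_k(p)-Z_k(u)$. So $u=p$ is a global maximizer. Lemma 3 extends this choice to all gaps. ∎

**Lemma 5.** *Suppose that there are $K,C\ge1$ and $u_k\in(0,\rho)$ such that, for all $k\ge K$, the functions $Y_k$ and $Z_k$ are strictly increasing on $[0,u_k]$ and $Z_k\le Ck\,g_{k+1}$ there.*

1. *If $Y_k(u_k)\to\infty$, there are supported pairs $(k,q_k)$ with $q_k\le u_k$ and $Y_k(q_k)\to\infty$.*
2. *If $Y_k(u_k)$ is bounded, then $(k,u_k)$ is supported for infinitely many $k$.*

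*Proof.* The pair $(0,q)$ is supported for every $q<\rho$, and $g_1,\dots,g_{K+1}$ are positive near zero. Applying Lemma 4 $K$ times gives a supported pair $(K,q_K)$ with $0<q_K\le u_K$. For $k\ge K$, put
$$b_k=Y_k(q_k),\qquad q_{k+1}=\min\{Z_k^{-1}(b_k),\,u_{k+1}\}.$$
The inverse lies in $(0,q_k]$ because $Z_k\ge Y_k$. By Lemma 4, all these pairs are supported. Either $q_{k+1}=u_{k+1}$, or
$$b_{k+1}=Z_k(q_{k+1})+\nu g_{k+1}(q_{k+1})\ge\Big(1+\frac1{Ck}\Big)b_k.$$
If the first alternative occurs only finitely often, then $b_k\to\infty$, because $\sum1/k$ diverges. This proves part 2, and it proves part 1 in that case. If the first alternative occurs infinitely often, then $b_k$ is at least $Y_j(u_j)$ for the latest $j\le k$ with $q_j=u_j$. This completes part 1. ∎

**Lemma 6.** *Let $e$ be $k$-admissible with $k\ge1$, and let $y^*,\eta>0$. Suppose that $e$ is nondecreasing on $[0,y^*]$, that $e\le e(y^*)$ on $[y^*,y^*+\eta)$, and that $y^*$ is its own successor. If $j\ge1$ and $y^*\le\bar X<y^*+n^j\eta$, the game with $k+j$ rounds has a symmetric Markov equilibrium with markup $h(e(y^*))$.*

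*Proof.* Take $z\in[y^*,y^*+\eta)$. For $y<y^*$, equation (5) gives $W(z,y)\le W(z,y^*)$. For $y^*<y\le z$, Lemma 2 gives
$$W(z,y)\le U(z,y^*,e(y))\le W(z,y^*).$$
So $y^*$ is a successor of every gap in $[y^*,y^*+n\eta)$.

Choose this successor there, and use those defining $\bar e$ below $y^*$. On $[0,y^*)$ we have $\bar e\le e$, because the gap cannot increase and $e$ is nondecreasing. The resulting function $e^+$ is therefore nondecreasing and upper semicontinuous on $[0,y^*+n\eta)$. Extend it by Lemma 3.

We have $e^+\le e$ on $[0,y^*]$, with equality at $y^*$. By Lemma 2, $y^*$ is still its own successor under $e^+$. Thus the hypotheses hold for $e^+$ with $n\eta$ in place of $\eta$. Repeat the step $j$ times. ∎

### A.3 The Dominant Terms

In Sections A.3–A.6, take $\rho$ below the radius of convergence of $\sum\alpha_ip^i$.

Suppose in this section that some coefficient is negative. Let $l$ be the smallest index with $\alpha_l<0$, and let $m$ be the largest index below $l$ with $\alpha_m>0$. Define
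$$M=\nu m,\qquad L=\nu l,\qquad\beta=(l/m)^{1/(l-m)}>1,\qquad\gamma=M\beta^{-m},$$
$$s_k=\Big(\frac{m\alpha_m}{l|\alpha_l|}\Big)^{1/(l-m)}\beta^{-k},\qquad\lambda_k=m\alpha_mM^ks_k^m=\lambda_0\gamma^k.$$
At the markup $s_k$, the terms of degrees $m$ and $l$ in $g_{k+1}$ cancel.

**Lemma 7.** *The following limits hold uniformly on bounded sets, together with their derivatives.*

1. *$g_{k+1}(s_kt)/\lambda_k\to t^m-t^l$.*
2. *If $M\ge2$, then $Y_k(s_kt)/\lambda_k\to F(t)$, $Z_k(s_kt)/\lambda_k\to H(t)$, and $Y_{k+1}(s_kt)/\lambda_k\to F^+(t)$, where*
$$F(t)=n\Big[\frac{t^m}{M-1}-\frac{t^l}{L-1}\Big],\qquad H(t)=F(t)+t^m-t^l,\qquad F^+(t)=\gamma F(\beta t).$$

*In addition:*

3. *For each $\tau\in(0,1)$ there is $C$ such that, for large $k$, the functions $g_1,\dots,g_{k+1}$ are positive on $(0,\tau s_k]$ and $Z_k\le Ck\,g_{k+1}$ there.*

*Proof.* Write $g_{k+1}(s_kt)/\lambda_k=\sum_iA_{ik}t^i$. By (3), $A_{mk}=1$, $A_{lk}=-1$, and
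$$A_{ik}=A_{i0}\Big(\frac{i\beta^{-i}}{m\beta^{-m}}\Big)^k.$$
The function $i\mapsto i\beta^{-i}$ is strictly log-concave and takes equal values at $m$ and $l$. So the ratio is below one outside $[m,l]$. The coefficients strictly between $m$ and $l$ vanish. For any $R$, the sum $\sum_i|A_{ik}|R^i$ is finite once $Rs_k<\rho$. Dominated convergence gives $\sum_{i\ne m,l}|A_{ik}|R^i\to0$. This proves part 1 on complex discs, and hence also for derivatives.

The coefficient of $t^i$ in $Y_k(s_kt)/\lambda_k$ is
$$A_{ik}\Big[\frac1{i(\nu i)^k}+n\sum_{j=1}^k(\nu i)^{-j}\Big].$$
If $\nu i\ge2$, the bracket is at most $n+1$ and tends to $n/(\nu i-1)$. If $\nu i=1$, the bracket is $1+2k$, while $A_{ik}$ decays geometrically because $M\ge2$. This gives the first limit in part 2. The other two follow from the definitions.

For part 3, let $G_j=\nu^{j-1}\sum_{i\le m}\alpha_ii^jp^i$. It is positive and nondecreasing in $j$. For $j\le k+1$ and $0<p\le\tau s_k$,
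$$\frac{|g_j-G_j|}{G_j}\le\sum_{i\ge l}\frac{|\alpha_i|}{\alpha_m}\Big(\frac im\Big)^{k+1}(\tau s_k)^{i-m}=\sum_{i\ge l}|A_{ik}|\tau^{i-m}\longrightarrow\tau^{l-m}<1.$$
So for some $\delta>0$ and all large $k$, we have $\delta G_j\le g_j\le2G_j$. Also $Y_0\le2\alpha_1p\le2G_{k+1}$. Summing gives $Z_k\le2(nk+2)g_{k+1}/\delta$. ∎

By part 3, the functions $g_1,\dots,g_{k+2}$ are positive on $(0,s_k/(2\beta)]$ for large $k$. Combining this with the convergence of derivatives gives the following fact.

$(*)$ If $F$, $H$, or $F^+$ has a positive derivative on $(0,\tau]$, then $Y_k$, $Z_k$, or $Y_{k+1}$, respectively, is strictly increasing on $[0,\tau s_k]$ for large $k$.

Finally, $M=1$ exactly when $n=2$ and the first nonzero coefficient after $\alpha_1$ is negative. This is the case in part 3 of Theorem 2.

### A.4 Proof of the Limit Theorem (Theorem 2): Upper Bounds

Equilibria exist and markups are bounded, so it suffices to consider large $T$. In parts 1 and 2 of the theorem, either no coefficient is negative or $M\ge2$.

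**Case 1: no coefficient is negative.** By (3), $Y_0\le g_1\le g_2\le\cdots$, and all these functions are strictly increasing. Part 1 of Lemma 5 applies with $u_k=\rho/2$. For large $T$, it gives an equilibrium with $Y_T(p)=\bar X$. Therefore
$$\bar X\ge\alpha_1(1+nT)p\qquad\text{and}\qquad\bar X\ge\alpha_i(\nu i)^{T-1}p^i\quad\text{for all }i.$$
The first inequality is the upper bound in part 2. In part 1, some $i$ has $\alpha_i>0$ and $\nu i\ge2$, so the second inequality gives an exponential bound.

**Case 2: $M\ge2$ and $\gamma>1$.** Choose $\tau\in(0,1)$ such that $F'$ and $H'$ are positive on $(0,\tau]$. By Lemma 7 and $(*)$, Lemma 5 applies with $u_k=\tau s_k$. Moreover, $Y_k(u_k)\sim\lambda_kF(\tau)\to\infty$. For large $T$, there is thus an equilibrium with markup below $\tau s_0\beta^{-T}$.

**Case 3: $M\ge2$ and $\gamma\le1$.** We have $\gamma^{L-M}=M^L/L^M$, so $\gamma\le1$ means $(\log M)/M\le(\log L)/L$. For integers $2\le M<L$, this happens only when $(M,L)$ is $(2,3)$ or $(2,4)$. That leaves the three columns of the table, which also fixes two numbers $t_0$ and $t_1$.

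| $(n,m,l)$ | $(3,1,2)$ | $(2,2,3)$ | $(2,2,4)$ |
|---|---|---|---|
| $\beta,\ \gamma$ | $2,\ 1$ | $3/2,\ 8/9$ | $\sqrt2,\ 1$ |
| $F$ | $3t-t^2$ | $2t^2-t^3$ | $2t^2-\frac23t^4$ |
| $H$ | $4t-2t^2$ | $3t^2-2t^3$ | $3t^2-\frac53t^4$ |
| $F^+$ | $6t-4t^2$ | $4t^2-3t^3$ | $4t^2-\frac83t^4$ |
| $t_0,\ t_1$ | $0.6,\ 0.8$ | $0.8,\ 0.95$ | $\sqrt{3/5},\ \sqrt{6/7}$ |
| $H(t_0)<F(t_1)$ | $1.68<1.76$ | $0.896<0.947625$ | $6/5<60/49$ |
| $\max_{t\ge0}H<F^+(t_0)$ | $2<2.16$ | $1<1.024$ | $1.35<1.44$ |

In each column, $t_0<t_1<1<\beta t_0$. Also, $H'>0$ on $(0,t_1]$ and $F'>0$ on $(0,\beta t_0]$. Hence $(F^+)'>0$ on $(0,t_0]$.

*Step 1: $(k,\beta t_0s_k)$ is supported for all large $k$.* By part 2 of Lemma 5, $(k,t_1s_k)$ is supported for infinitely many $k$. Take a large such $k$. Since $H(t_0)<F(t_1)$, Lemma 4 applies with $q=t_1s_k$ and $q'=t_0s_k=\beta t_0s_{k+1}$. Since $\beta t_0>t_1$, the argument can be repeated indefinitely.

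*Step 2: a gap with two successors.* Fix $\max_{t\ge0}H<A<A'<F^+(t_0)$. Put $y^*=A\lambda_k$ and $\eta=(A'-A)\lambda_k$. As $\gamma\le1$, we have $F(\beta t_0)\ge F^+(t_0)$. So for large $k$,
$$Z_k<y^*\ \text{ on }[0,\beta t_0s_k],\qquad y^*+\eta<\min\{Y_k(\beta t_0s_k),\,Y_{k+1}(t_0s_k)\}.\tag{6}$$
Let $e$ support $(k,\beta t_0s_k)$. By (2) and (6), $W(y^*,Y_k(u))$ increases in $u$ over all feasible choices. Hence $y^*$ is its own successor. Because $Y_k(t_0s_k)\le Z_k(t_0s_k)<y^*$, the corresponding markup $p_k^*=h(e(y^*))$ satisfies
$$t_0s_k<p_k^*<\beta t_0s_k.\tag{7}$$
By (6), every gap in $[0,y^*+\eta)$ equals $Y_{k+1}(p)$ for some $p<t_0s_k$. By Lemma 4, it has the successor $Y_k(p)$.

*Step 3: selection.* On $[0,y^*+\eta)$, use the successors from Lemma 4, except that there is no trade at $y^*$. The successors from Lemma 4 give a final gap that is continuous, increasing, and at most $e$. By (7), it is also below $e(y^*)$. The selected function $e^+$ is therefore upper semicontinuous, nondecreasing on $[0,y^*]$, and largest at $y^*$. Extend it by Lemma 3.

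We have $e^+\le e$ on $[0,y^*]$, with equality at $y^*$. By Lemma 2, $y^*$ is its own successor under $e^+$. Thus Lemma 6 applies to $e^+$.

*Step 4: the rate.* Suppose first that $y^*\le\bar X$ for all large $k$. Since $n\gamma>1$, we have $n^k\eta\to\infty$. By Lemma 6, for large $k$,
$$p_k^*\text{ is a symmetric Markov equilibrium markup for every }T\ge2k+1.\tag{8}$$
Taking $k=\lfloor(T-1)/2\rfloor$ gives a markup of order $\beta^{-T/2}$.

Otherwise, $\gamma=1$ and $y^*>\bar X$ for every $k$. Then (6) gives $Y_T(\beta t_0s_T)>\bar X$ for large $T$, and Step 1 provides an equilibrium with markup below $\beta t_0s_T$. ∎

### A.5 Proof of the Limit Theorem (Theorem 2): Lower Bounds

Let $n=2$. I first verify (C1)–(C3) for a small $b$ and bound the number $\mu_T=\hat Y_T^{-1}(b/4)$.

**Linear demand.** Here $g_k=\alpha_1p$ and $\hat Y_k=(1+2k)\alpha_1p$. The conditions hold with $\pi_0=\rho/2$, $b=\alpha_1\pi_0$, and $\pi_k=\pi_0/(1+2k)$. Thus $\mu_T=\pi_0/(4(1+2T))$.

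**Strictly convex demand.** Here $m=M=1$ and $\lambda_k=\alpha_1s_k$. The only positive root of $t-t^l$ is the simple root $t=1$. By parts 1 and 3 of Lemma 7, for large $k$, the function $g_{k+1}$ has exactly one root in $(0,2\beta s_k]$ and is negative to its right in that interval. This root is $a_{k+1}$, and $a_{k+1}/s_k\to1$. Since $a_k/s_k\to\beta$, for large $k$,
$$g_{k+1}\le0\ \text{ on }[a_{k+1},a_k].\tag{9}$$

Convergence of derivatives also gives a constant $C_0$ such that $g_{k+1}(p)\ge-C_0p$ on $[0,a_k]$ for large $k$. On this interval $g_1,\dots,g_k\ge0$. Fix an integer $N>4C_0/\alpha_1$. As $a_k\to0$, for large $k$ each of $g_1,\dots,g_N$ is at least $\alpha_1p/2$ there. Hence
$$pY_k'=g_1+2\sum_{j=2}^{k+1}g_j\ge\Big(\frac{N\alpha_1}2-2C_0\Big)p>0\quad\text{on }(0,a_k].\tag{10}$$

Choose $K$ such that $a_K<\rho$ and (9) and (10) hold for all $k\ge K$. Every $\hat Y_k$ is strictly increasing on $[0,a_K]$. For $k<K$, this holds because $g_1,\dots,g_K$ are positive on $(0,a_K)$. For $k\ge K$, it follows from (10), because $\hat Y_k$ equals $Y_k$ on $[0,a_k]$ and equals $Y_j$ on $[a_{j+1},a_j]$ for $K\le j<k$.

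Put $\pi_0=a_K$, $b=Y_0(a_K)$, and $\pi_k=\hat Y_k^{-1}(b)$. Condition (C1) holds because the gap cannot increase. Condition (C2) holds by monotonicity. Condition (C3) follows from (9) for $k\ge K$. It is vacuous for $k<K$, because $\pi_k<a_K$.

Now fix $\tau\in(1/\beta,1)$, so that $a_{j+2}\le\tau s_j$ for large $j$. By parts 1 and 3 of Lemma 7,
$$\sup_k\hat Y_k(a_{j+2})=Y_{j+1}(a_{j+2})\le2Z_j(a_{j+2})\le2Cj\,g_{j+1}(a_{j+2})=O(js_j).$$
This is below $b/4$ for some fixed $j$. Therefore $\mu_T\ge a_{j+2}>0$ for all $T$.

**The whole game.** In both cases, Theorem 1 shows that the gap $b/4$ leads to a markup of at least $\mu_T$, after any history and in any equilibrium of the $T$-round game.

Take an equilibrium with markup $p$. If its final gap is at least $b$, then $p\ge h(b)\ge\mu_T$. Otherwise, in some round the gap moves from $y\ge b$ to $y'\in(0,b)$. The firm with the larger sale in that round faces $z\ge(y+y')/2\ge b/2$. It could leave the gap $b/4$, selling at least $b/4$ at a markup of at least $\mu_T$. Its remaining equilibrium profit is at most $p\bar X$. In either case,
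$$p\ge\frac{b}{4\bar X}\,\mu_T.$$
This proves the lower bound in part 2, and it proves part 3. ∎

### A.6 Proof of Persistent Markups (Corollary 1)

If $n=2$ and $D''(c)<0<D'''(c)$, then $\alpha_2>0>\alpha_3$. This is the second column of the table, where $y^*\to0$.

If $n=3$ and $\kappa>2$, then $\alpha_2<0$. This is the first column, with $\lambda_k=\alpha_1^2/(2|\alpha_2|)=\bar X/\kappa$. Choosing $A$ close to $2$ gives $y^*<\bar X$.

In both cases, (7) and (8) prove the claim. ∎

### A.7 Proof for Constant Curvature (Proposition 1)

Normalize $b=\bar X=1$. Let $\rho$ be the markup at the cap, and put $w=p/(1+\varepsilon p)$. Define $g_k$ and its first root $a_k$ from the uncapped formula on $(0,\infty)$. This does not change $\hat g_k$ below $\rho$. Writing $D$ for $D(c+p)$, equation (1) gives $g_k=\nu^{k-1}wD\,Q_k(w)$, where
$$Q_1=1,\qquad Q_{k+1}=(1-\kappa w)Q_k+w(1-\varepsilon w)Q_k'.$$
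Therefore
$$Y_k-1=D\Big[nw\sum_{j\le k}\nu^{j-1}Q_j(w)-1\Big].\tag{11}$$

The polynomial $Q_k$ has degree at most $k-1$ and satisfies $Q_k(0)=1$. Its slope at zero is $-\sigma_k$, where $\sigma_k=\kappa(2^{k-1}-1)$. Each $g_k$ vanishes at $p=0$ and as $p\to\infty$. By Rolle's theorem and induction, $Q_k$ has $k-1$ simple positive roots, which interlace those of $Q_{k+1}$. In particular, (C3) holds.

Write $Q_k=\prod_i(1-w/\omega_i)$ with $\omega_1<\omega_2<\cdots$, so that $\sum_i1/\omega_i=\sigma_k$. Up to $\omega_1$, all factors lie in $[0,1]$, so $Q_k\ge1-\sigma_kw$. Between $\omega_1$ and $\omega_2$, we have $Q_k\ge1-w/\omega_1\ge1-\sigma_kw$. By interlacing,
$$Q_j\ge1-\sigma_jw\qquad\text{for }j\le k+1\text{ and }p\le a_k.\tag{12}$$

Let $\pi_0=\pi_1$ be the Cournot markup, at which $w=1/n$. A spot equilibrium below the cap has $Y_1(p)\le1$, so $w\le1/n$ by (11). At the cap, a final gap above $Y_0(\rho)$ would make additional sales profitable. A final gap equal to $Y_0(\rho)$ would require each sale to be at least $g_1(\rho)$, which is impossible because $Y_1(\rho)>1$. Thus (C1) holds. It remains to check (C2).

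**Part 1.** Put $w_k=1/\sigma_{k+1}$. For $0<w<w_k$, the polynomials $Q_1,\dots,Q_{k+1}$ are positive, so $Y_k$ is strictly increasing. Define the concave function
$$\Phi_k(w)=3w\sum_{j\le k}2^{j-1}(1-\sigma_jw).$$
Summing the geometric series gives
$$\Phi_{k+1}(w_k)=\Phi_k(w_k)=\frac3\kappa\Big[1-\frac{2^k-2}{3(2^k-1)}\Big]>\frac2\kappa\ge1.$$
By (11) and (12), $Y_k>1$ at $w_k$. So there is a unique $\pi_k$ with $Y_k(\pi_k)=1$ and $w<w_k$. These numbers decrease, because $g_{k+1}(\pi_k)>0$.

By concavity, $\Phi_{k+1}>1$ on $[w_{k+1},w_k]$, so $Y_{k+1}>1$ there as well. Since $\hat Y_{k+1}=Y_{k+1}$ on $[0,\pi_k]$, condition (C2) follows. Finally, $w<w_T\le1/\kappa$ gives $\pi_T=w/(1-\varepsilon w)<\kappa w_T=1/(2^T-1)$.

**Part 2.** Now $w=p$ and $\kappa=1$. By (12), on $(0,a_k]$,
$$e^pY_k'=1+2\sum_{j=2}^{k+1}Q_j\ge1+2k-2p(2^{k+1}-2-k).\tag{13}$$
Put $\pi_2=1-1/\sqrt2$. The right side is positive for $k\le2$ when $p\le1/2$, and for $k=3$ when $p\le\pi_2$. For $k=4$, it is positive on $(0,a_4]$, because $Q_4(1/6)=-1/216$ implies $a_4<1/6$.

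By the recursion, the coefficient of $p^2$ in $Q_k$ is $(3^{k-1}-2^k+1)/2$. Hence $\sum_i\omega_i^{-2}=4^{k-1}-3^{k-1}$. Since $\sum_i\omega_i^{-2}\le\sigma_k/a_k$,
$$a_k\le\frac{2^{k-1}-1}{4^{k-1}-3^{k-1}}.$$
This gives $a_5\le3/35$, and $2^{k+2}a_k<11$ for $k\ge6$. So (13) is positive on $(0,a_k]$ for all $k\ge5$ too.

We have $a_2=1$ and $a_3=(3-\sqrt5)/2>\pi_2$. It follows that $\hat Y_1$ and $\hat Y_2$ are strictly increasing on $[0,1/2]$, and that every later $\hat Y_k$ is strictly increasing on $[0,\pi_2]$. Equation (11) gives $Y_2(\pi_2)=Y_3(\pi^*)=1$. As $a_4<\pi^*<\pi_2$, we have $\hat Y_k(\pi^*)=1$ for all $k\ge3$. Thus (C2) holds with $\pi_k=\pi^*$ for $k\ge3$. ∎

### A.8 Proof for Many Firms (Proposition 2)

Let $\Lambda$ be a Lipschitz constant, and take $b=\bar X$. In any spot equilibrium with a gap in $(0,\bar X]$, some firm sells at most $\bar X/n$. A small additional sale is unprofitable only if $p\le\Lambda\bar X/n$.

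Choose $\delta\in(0,\rho)$ with $\sum_{i\ge2}|\alpha_i|(4\delta)^{i-1}\le\alpha_1/2$. Take $n\ge4$ so large that $\Lambda\bar X/n\le\delta$ and $n\alpha_1\delta/4>\bar X$. Then (C1) holds with $\pi_0=\delta$. Since $i\le2^{i-1}$, equation (3) gives
$$\Big|\frac{g_j(p)}{\nu^{j-1}p}-\alpha_1\Big|\le\sum_{i\ge2}|\alpha_i|(2^jp)^{i-1}.\tag{14}$$
Thus $g_j(p)\ge\nu^{j-1}\alpha_1p/2$ whenever $j\le k+1$ and $p\le2^{1-k}\delta$. On this range, $\hat Y_k=Y_k$ is strictly increasing. Also $Y_k(2^{-k}\delta)\ge n\alpha_1\delta/4>\bar X$. The solutions $\pi_k<2^{-k}\delta$ of $Y_k(\pi_k)=\bar X$ therefore decrease and satisfy (C2), and (C3) is vacuous. Theorem 1 gives uniqueness.

Finally, $\bar X\ge ng_T(\pi_T)$ gives $\pi_T=O(\nu^{-T})$, so $2^T\pi_T\to0$. By (14), $g_j(\pi_T)=\nu^{j-1}\alpha_1\pi_T(1+o(1))$ uniformly in $j\le T$. Summing gives
$$\bar X=\frac{n}{n-2}\,\alpha_1(n-1)^T\pi_T\,(1+o(1)),$$
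which is the stated limit. ∎
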